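\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}

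\begin{document}

\title[Vertex-primitive $2$-arc-transitive Cayley digraphs]{Transitive subgroups and vertex-primitive $2$-arc-transitive Cayley digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Shi, Wang and Xia classified the finite vertex-primitive $2$-arc-transitive Cayley digraphs, and deduced that the only $3$-arc-transitive ones are directed cycles. We give a shorter proof. It rests on a stronger fact: if an almost simple group with non-alternating socle is vertex-primitive and $2$-arc-transitive on a digraph, then all its vertex-transitive subgroups contain the socle. The almost simple and product action types can then be treated together, without the classification of regular subgroups of primitive groups and without any new computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} $\Gamma$ consists of a finite set of vertices and a nonempty relation $\to$ on it such that $u\to v$ and $v\to u$ never hold together. An \emph{$s$-arc} is a sequence of vertices $v_0\to v_1\to\dots\to v_s$. Given $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} when $G$ is transitive on the $s$-arcs, and \emph{$G$-vertex-primitive} when $G$ is primitive on the vertices. The letter $G$ is dropped if $G=\Aut(\Gamma)$. If some subgroup of $\Aut(\Gamma)$ is regular on the vertices, then $\Gamma$ is a \emph{Cayley digraph}.

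Weiss~\cite{Weiss} proved that no finite graph of valency at least $3$ is $8$-arc-transitive, whereas Praeger~\cite{Praeger} showed that digraphs of any valency can be $s$-arc-transitive for arbitrarily large $s$. Vertex-primitive examples are much harder to find. Apart from directed cycles, the first ones with $s=2$ are due to Giudici, Li and Xia~\cite{GLX2017}, who raised the following question.

\begin{question}\label{Question}
Is $s$ bounded over all vertex-primitive $s$-arc-transitive digraphs other than directed cycles?
\end{question}

Giudici and Xia~\cite{GX} reduced the question to almost simple groups. It has since been studied one family of socles at a time; see for instance~\cite{CCGLPX,CGP,CY,GLX2019}. For Cayley digraphs, Li, Shi, Wang and Xia obtained a complete answer. The digraph $\Gamma(T)$ and its direct powers are defined in Section~\ref{SecPre}.

\begin{theorem}[{\cite[Theorem~1.2]{LSWX}}]\label{ThmMain}
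A finite vertex-primitive Cayley digraph $\Gamma$ is $2$-arc-transitive if and only if
\begin{enumerate}[{\rm(a)}]
\item $\Gamma$ is a directed cycle, or
\item $\Gamma\cong\Gamma(T)^m$ for a nonabelian simple group $T$ and an integer $m\geq1$.
\end{enumerate}
Only the directed cycles among these are $3$-arc-transitive.
\end{theorem}

The difficulty is to exclude automorphism groups of almost simple (AS) and product action (PA) type. In~\cite{LSWX}, type AS is handled by running through the classification of regular subgroups of primitive groups~\cite{LPS2010}, partly by computer. Type PA requires a second case analysis, over the maximal factorizations~\cite{LPS1990,LPS1996}. In a number of its cases a transitive subgroup has to be identified, by further classifications of factorizations, and shown to be too large. Both parts also draw on earlier studies of Question~\ref{Question} for particular socles.

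We show that, unless the socle is alternating, there is no transitive subgroup to identify.

\begin{theorem}\label{ThmTrans}
Let $\Sigma$ be a $G$-vertex-primitive $(G,2)$-arc-transitive digraph, where $G$ is almost simple and its socle $L$ is not isomorphic to an alternating group. Then every vertex-transitive subgroup of $G$ contains $L$.
\end{theorem}

The proof, in Section~\ref{SecAS}, makes one pass through the list of factors and leaves four configurations, each of which is ruled out by a short argument in linear algebra. In Section~\ref{SecPA}, one counting lemma then disposes of types AS and PA together, alternating socles included.

We keep three inputs of~\cite{LSWX}: the reduction in~\cite{GX}, the tables in~\cite{LPS1990,LPS1996}, and general results on $2$-arc-transitive digraphs and their associated factorizations from~\cite{GLX2019,YFX}. They are stated in Section~\ref{SecPre}. They depend on the classification of finite simple groups, and those from~\cite{YFX} also rely on computation and on classifications of factorizations. We use no result of~\cite{LSWX} or~\cite{LPS2010}, and none of the results on Question~\ref{Question} for particular socles. Ideas adapted from earlier papers are credited where they appear.

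\section{Preliminaries}\label{SecPre}

All groups are finite. We write $n_r$ for the largest power of a prime $r$ dividing $n$, and $Y^{(\infty)}$ for the last term of the derived series of a group $Y$. The O'Nan--Scott types are named as in~\cite{GX,PS2018}. Geometric subgroups of classical groups are described by their types as in~\cite{KL}, except that we follow~\cite{LPS1990} in writing $N_k$ or $N_k^\pm$ for the stabilizer of a nonsingular $k$-space. The \emph{direct power} $\Sigma^m$ of a digraph $\Sigma$ has the $m$-tuples of vertices of $\Sigma$ as its vertices, with $x\to y$ when $x_i\to y_i$ for all $i$.

\subsection{The digraph $\Gamma(T)$}

\begin{example}[{\cite[Construction~3.1]{GX}}]\label{ExampleSD}
List the elements of a nonabelian simple group $T$ as $t_1,\dots,t_k$, and let $D$ be the diagonal subgroup of $T^k$. The vertices of $\Gamma(T)$ are the right cosets of $D$ in $T^k$, and $Dx\to Dy$ when $yx^{-1}\in D(t_1,\dots,t_k)D$.
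\end{example}

By~\cite[Section~3.1]{GX}, $\Gamma(T)$ is vertex-primitive and $2$-arc-transitive. As observed in~\cite{LSWX}, the subgroup $T^{k-1}\times1$ is regular on its vertices. The product action of $\Aut(\Gamma(T))\wr S_m$ now shows that every $\Gamma(T)^m$ is a vertex-primitive $2$-arc-transitive Cayley digraph.

\begin{theorem}[{\cite[Theorem~3.1]{Praeger}, \cite[Theorems~1.2, 1.3 and Corollary~1.4]{GX}}]\label{ThmGX}
Let $\Gamma$ be a $G_0$-vertex-primitive $(G_0,2)$-arc-transitive digraph.
\begin{enumerate}[{\rm(a)}]
\item If $G_0$ has a regular normal subgroup, then $\Gamma$ is a directed cycle.
\item If $G_0$ has type {\rm SD} or {\rm CD}, then $\Gamma\cong\Gamma(T)^m$ for some $T$ and $m$, and $\Gamma$ is not $3$-arc-transitive.
\item If $G_0$ has type {\rm PA}, then $G_0\leq G\wr S_m$ in product action and $\Gamma\cong\Sigma^m$, where $G$ is almost simple and $\Sigma$ is $G$-vertex-primitive and $(G,2)$-arc-transitive.
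\end{enumerate}
\end{theorem}

\subsection{Technical lemmas}

We first state the other results that we quote. Part~(a) of the next theorem is~\cite[Theorem~D]{LPS1990}, and part~(b) is~\cite[Corollary]{LPS1996}, with the correction in~\cite[Section~2]{GGS}.

\begin{theorem}\label{ThmLPS}
Let $G$ be an almost simple primitive group with socle $L$ and point stabilizer $H$, and let $X$ be a transitive subgroup not containing $L$.
\begin{enumerate}[{\rm(a)}]
\item If $L=A_n$ with $n\geq14$, then for some $k$ with $1\leq k\leq5$, one of $X$, $H$ lies between $A_{n-k}$ and $S_{n-k}\times S_k$, and the other is $k$-homogeneous on $\{1,\dots,n\}$.
\item If $L$ is not alternating, then up to $\Aut(L)$, the group $H\cap L$ is the intersection of $L$ with a factor listed in~\cite[Tables~1--6]{LPS1990}, \cite[Table~I]{LPS1996} or~\cite[Section~2]{GGS}.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Theorem~1.1 and Lemma~2.13]{YFX}}]\label{LemYFX}
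Put $n_0=30758154560$.
\begin{enumerate}[{\rm(a)}]
\item A vertex-primitive $2$-arc-transitive digraph that is not a directed cycle has at least $n_0$ vertices.
\item A simple classical group acting on the cosets of a maximal parabolic subgroup has only self-paired suborbits, except possibly for $\POmega_{2m}^+(q)$ on totally singular $k$-spaces with $m/2<k\leq m-2$.
\end{enumerate}
\end{lemma}

Define two families of simple groups:
\begin{align*}
\calT_1&=\{A_6,\ \mathrm{M}_{12},\ \Sp_4(2^f)\ (f\geq2),\ \POmega_8^+(q)\},\\
\calT_2&=\{\PSL_2(q),\ \PSL_3(3),\ \PSL_3(4),\ \PSL_3(8),\ \PSU_3(8),\ \PSU_4(2),\ \mathrm{M}_{11}\}.
\end{align*}

\begin{lemma}[{\cite[Lemmas~2.6 and~2.7]{YFX}, \cite[Proposition~3.3]{GLX2019}}]\label{LemFac}
Let $Y=Y_1Y_2$ be an almost simple group whose socle $S$ lies in neither of the subgroups $Y_1$, $Y_2$.
\begin{enumerate}[{\rm(a)}]
\item If $Y_1$ and $Y_2$ are solvable, then $S\in\calT_2$.
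\item If $Y_1$ and $Y_2$ are nonsolvable and have the same nonabelian composition factors, with multiplicities, then $S\in\calT_1$. Moreover, for $q\geq4$, we have $Y_i^{(\infty)}\cong\Sp_2(q^2)$ if $S=\Sp_4(q)$, and $Y_i^{(\infty)}\cong\Omega_7(q)$ if $S=\POmega_8^+(q)$.
\item If $Y_1\cong Y_2$, then $S\in\calT_1$.
\end{enumerate}
\end{lemma}

Let $q=p^f$ with $p$ prime, and let $e\geq2$. A \emph{primitive prime divisor} for $(q,e)$ is a prime $r$ that divides $p^{fe}-1$ but no $p^i-1$ with $1\leq i<fe$. By Zsigmondy's theorem~\cite{Zsigmondy}, one exists unless $q^e=64$, or $e=2$ and $q$ is a Mersenne prime. It satisfies $r>fe$. An element of order $r$ in $\GL_e(q)$ is irreducible, so its centralizer in $\End(\FF_q^e)$ is a field of order $q^e$.

The following fact is standard.

\begin{lemma}\label{LemCyclic}
Every nonabelian simple group $L$ has a nontrivial cyclic Sylow subgroup of order prime to $|\Out(L)|$.
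\end{lemma}

\begin{proof}
Suppose that $L$ is alternating, sporadic, the Tits group, $\PSL_2(p)$ with $p$ prime, or one of $\PSL_2(8)$, $\PSL_3(4)$, $\PSL_6(2)$, $\PSU_4(2)$, $\Sp_6(2)$, $\Omega_8^+(2)$. Then the largest prime divisor of $|L|$ divides $|\Aut(L)|$ exactly once. Any other $L$ is of Lie type over some $\FF_q$. Let $e$ be the largest integer such that the cyclotomic polynomial $\Phi_e$ divides its order polynomial. Then $\Phi_e$ occurs there exactly once, and there is a primitive prime divisor $r$ for $(q,e)$. This prime does not divide $|\Out(L)|$, and the Sylow $r$-subgroups of $L$ are cyclic by~\cite[Theorem~4.10.2]{GLS}.
\end{proof}

The next lemma is the only place where regularity is exploited. The transitivity of $X$ goes back to~\cite[Proposition~2.5]{LPS2000} (see also~\cite{PS2012}), and the comparison of $r$-parts is adapted from~\cite[Lemma~2.5]{LSWX}. Taking $m$ minimal allows a short, complete proof. We use the bound $(m!)_r<r^{m/(r-1)}$.

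\begin{lemma}\label{LemRegular}
Let $G\leq\Sym(V)$, and suppose that for some $m\geq1$ a subgroup of $G\wr S_m$ is regular on $V^m$. Then $G$ has a transitive subgroup $X$ with the following property: if a nonabelian simple normal subgroup $T$ of $X$ contains a nontrivial cyclic Sylow subgroup of $X$, then $T$ is semiregular on $V$.
\end{lemma}

\begin{proof}
Choose $m$ minimal, and let $R\leq G\wr S_m$ be regular. If $R$ preserved a partition of the coordinates into nonempty sets $I$ and $J$, then the stabilizer in $R$ of a point of $V^J$ would induce a regular subgroup of $G\wr\Sym(I)$ on $V^I$. Hence $R$ is transitive on the coordinates.

Let $K=R\cap G^m$, and let $X_i$ be its $i$th projection. The groups $X_i$ are conjugate in $G$, so they have the same number $t$ of orbits on $V$. The group $X_1\times\dots\times X_m$ contains $K$ and is normalized by $R$. Its $t^m$ orbits on $V^m$ are therefore permuted transitively by $R/K\leq S_m$. Thus $t^m$ divides $m!$, which forces $t=1$. Put $X=X_1$.

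Let $T$ be as in the statement, containing a nontrivial cyclic Sylow $r$-subgroup of $X$. Then $r$ is odd, and $T$ is the subgroup generated by the $r$-elements of $X$. So the subgroup $M$ generated by the $r$-elements of $K$ is a subdirect product of $m$ copies of $T$. By Scott's Lemma~\cite[Theorem~4.16]{PS2018}, $M$ is a direct product of diagonal subgroups whose supports partition the coordinates. These supports are permuted transitively by $R$, so they have a common size $d$, and $M\cong T^{m/d}$.

An element of order $r$ in $M$ fixes no point of $V^m$, so one of its entries, say the $i$th, fixes no point of $V$. All subgroups of order $r$ in $X_i$ are conjugate, so none of them fixes a point, and $|V|_r=|X_i|_r=|T|_r$. Consequently
\[
|T|_r^{\,m}=|R|_r\leq|M|_r\,(m!)_r<|T|_r^{\,m/d+m/2}.
\]
This gives $d=1$. Hence $T\times1\times\dots\times1\leq R$, and $T$ is semiregular on $V$.
\end{proof}

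\subsection{Strategy to prove Theorem~\ref{ThmMain}}

By Theorem~\ref{ThmGX}, it remains to show that $G\wr S_m$ has no regular subgroup when $G$ is almost simple, vertex-primitive and $2$-arc-transitive on a digraph. Type AS is the case $m=1$. Lemmas~\ref{LemCyclic} and~\ref{LemRegular} turn a regular subgroup into a transitive subgroup of $G$ that does not contain the socle. By Theorem~\ref{ThmTrans} the socle is then alternating, and a second application of Lemma~\ref{LemRegular} gives a contradiction.

\section{Type AS}\label{SecAS}

In this section we prove Theorem~\ref{ThmTrans}. If a digraph is $(G,2)$-arc-transitive, then every vertex-transitive normal subgroup of $G$ is arc-transitive~\cite[Corollary~2.11]{GX}. We may therefore adopt the following notation.

\begin{hypothesis}\label{Hyp}
Let $\Sigma$ be a $G$-vertex-primitive $(G,2)$-arc-transitive digraph with vertex set $V$, where $G$ is almost simple with socle $L$. Fix a $2$-arc $u\to v\to w$ and an element $g\in L$ with $(u,v)^g=(v,w)$. Put $H=G_v$, $A=G_{uv}$ and $B=G_{vw}=A^g$.
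\end{hypothesis}

\subsection{Arc stabilizers}

Part~(b) of the next lemma is well known (see~\cite[Lemma~2.2]{GX}), and part~(d) is a variant of~\cite[Lemma~2.14]{GLX2019}.

\begin{lemma}\label{LemBasic}
Under Hypothesis~$\ref{Hyp}$, the following hold.
\begin{enumerate}[{\rm(a)}]
\item $|V|\geq n_0$, and $L$ has a suborbit that is not self-paired.
\item $H=AB$ and $|A|^2=|H||A\cap B|$. In particular, every prime dividing $|H|$ divides $|A|$.
\item If $P\leq A$ and $P^g$ is conjugate to $P$ in $H$, then $A\cap B$ contains a conjugate of $P$.
\item If $1\neq P\trianglelefteq A$, then $P^g$ is not conjugate to $P$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A directed cycle has a cyclic automorphism group, so $|V|\geq n_0$ by Lemma~\ref{LemYFX}(a). No automorphism interchanges $u$ and $v$, which completes~(a). Since $A$ is transitive on the out-neighbors of $v$, we have~(b).

Suppose that $P\leq A$ and $P^g=P^{ab}$ with $a\in A$ and $b\in B$. Then $P^a=(P^g)^{b^{-1}}\leq A\cap B$, proving~(c). If $P\trianglelefteq A$, then $P^g\trianglelefteq B$, and the same equation reads $P=P^g$. So $P$ is normal in $\langle A,B,g\rangle=\langle H,g\rangle=G$. As $P$ fixes $v$, it is trivial.
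\end{proof}

The following argument is essentially that of~\cite[Lemma~3.3]{YFX}.

\begin{lemma}\label{LemQuasi}
Under Hypothesis~$\ref{Hyp}$, suppose that $K=H^{(\infty)}$ is quasisimple. Let $S=K/Z(K)$, and let bars denote images modulo $C_H(K)$. Then $\overline H=\overline A\,\overline B$ satisfies the hypothesis of Lemma~$\ref{LemFac}${\rm(a)} or~{\rm(b)}. In particular, $S\in\calT_1\cup\calT_2$, and $S\in\calT_1$ if $H$ is almost simple.
\end{lemma}

\begin{proof}
The group $C_H(K)$ is solvable, and $\overline H$ is almost simple with socle $S$. Since $A\cong B$, the groups $\overline A$ and $\overline B$ have the same nonabelian composition factors. The isomorphic groups $A^{(\infty)}$ and $B^{(\infty)}$ lie in $K$. If $\overline A$ or $\overline B$ contained $S$, then one of them, and hence both, would equal $K$. This would give $K\trianglelefteq A$ and $K^g=K$, against Lemma~\ref{LemBasic}(d). So Lemma~\ref{LemFac} applies. If $H$ is almost simple, then $C_H(K)=1$ and part~(c) of that lemma applies too.
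\end{proof}

\subsection{Vertex stabilizers}

\begin{lemma}\label{LemList}
Under Hypothesis~$\ref{Hyp}$, suppose that $L$ is not alternating and that some transitive subgroup of $G$ does not contain $L$. Then, up to $\Aut(L)$, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $L=\PSL_n(q)$ or $\PSp_n(q)$, and $L_v$ has type $\GL_{n/b}(q^b)$ or $\Sp_{n/b}(q^b)$ respectively, with $b$ prime.
\item $L=\Sp_n(q)$ with $q$ even, and $L_v$ is $\Sp_{n-2}(q)\times\Sp_2(q)$ with $n\geq6$, or $\Sp_{n/2}(q)\wr S_2$.
\item $L=\POmega_{2m}^+(q)$ with $m\geq4$ even and $q>2$, and $L_v$ has type $\Sp_2(q)\otimes\Sp_m(q)$.
\item $q$ is even, and $(L,\text{type of }L_v)$ is one of
\[
(\SL_4(q),\Sp_4(q)),\quad(\SU_4(q),\Sp_4(q)),\quad(\Sp_8(q),\Or_8^+(q)),\quad(\Omega_{16}^+(q),\Or_8^+(q^2)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the list of Theorem~\ref{ThmLPS}(b) and delete the subgroups of index less than $n_0$, as Lemma~\ref{LemBasic}(a) permits. No sporadic socle survives. The surviving parabolic subgroups are stabilizers of points, hyperplanes or maximal totally singular subspaces in classical groups. They are excluded by Lemmas~\ref{LemYFX}(b) and~\ref{LemBasic}(a). Every other survivor appears in Table~\ref{Tab}, in which we omit side conditions that are not needed. (The subgroups $\Or_4^\pm(q)$ of $\Sp_4(q)$ appear as their images under a graph automorphism.)

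\begin{table}[ht]
\caption{Non-parabolic candidates for $L_v$}\label{Tab}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{9.6cm}}
\hline
$L$ & Type of $L_v$\\
\hline
$\PSL_n(q)$ & $\GL_{n/b}(q^b)^\dagger$; for even $n\geq4$ also $\GL_1(q)\oplus\GL_{n-1}(q)$, $\Sp_n(q)$\\
$\PSU_n(q)$, $n\geq4$ even & $N_1$; $\Sp_n(q)$; $\GL_{n/2}(q^2)$ ($q=2,4$)\\
$\PSp_n(q)$, $n\geq4$ & $\Sp_{n/b}(q^b)^\dagger$\\
$\Sp_n(q)$, $n\geq4$, $q$ even & $N_2^\dagger$ ($n\geq6$); $(\Sp_{n/2}(q)\wr S_2)^\dagger$; $\Or_n^\pm(q)$ ($n\geq6$); $\Sp_n(q^{1/2})$ ($q=4,16$); $\mathrm{Sz}(q)$ ($n=4$); $\mathrm{G}_2(q)$ ($n=6$)\\
$\Omega_n(q)$, $n\geq7$, $nq$ odd & $N_1^-$; $N_1^+$, $N_2^\pm$, $\mathrm{G}_2(q)$ ($n=7$); $\PSp_6(q)$ ($n=13$); $\mathrm{F}_4(q)$ ($n=25$)\\
$\POmega_n^\epsilon(q)$, $n\geq8$, $\epsilon=\pm$ & $N_1$; $N_2^+$ ($q\leq4$); $\GU_{n/2}(q)$; $\Or_{n/2}^\epsilon(q^2)$ ($q=2,4$)\\
$\POmega_n^+(q)$, $n\geq8$ & $N_2^-$; $\GL_{n/2}(q)$; $(\Sp_2(q)\otimes\Sp_{n/2}(q))^\dagger$ ($q>2$); $\Omega_8^-(q^{1/2})$ ($n=8$); $\Omega_9(q)$ ($n=16$)\\
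$\PSU_9(2)$, $\PSU_{12}(2)$, $\Omega_{24}^+(2)$ & $\mathrm{J}_3$, $\mathrm{Suz}$, $\mathrm{Co}_1$ respectively\\
$\mathrm{G}_2(q)$, $q=3^f$ & $\SL_3(q)$; $\SU_3(q)$; ${}^2\mathrm{G}_2(q)$\\
$\mathrm{F}_4(q)$, $q=2^f$ & $\Sp_8(q)$; ${}^3\mathrm{D}_4(q)$\\
\hline
\end{tabular}
\end{table}

The entries marked $\dagger$ give (a)--(c). For an unmarked entry, $H^{(\infty)}=L_v^{(\infty)}$ is quasisimple and its simple quotient lies outside $\calT_1\cup\calT_2$, except in case~(d) and possibly in the following cases.
\begin{itemize}
\item $L$ is $\PSL_4(q)$ or $\PSU_4(q)$ with $q\leq4$, or one of $\PSU_6(2)$, $\Sp_4(4)$, $\Sp_6(2)$, $\Omega_7(3)$, $\Omega_8^\pm(2)$, $\mathrm{G}_2(3)$. Here $|L|<10^{10}$.
\item $L_v$ has type $\GL_1(8)\oplus\GL_3(8)$ in $\PSL_4(8)$, type $N_1$ in $\PSU_4(8)$, type $\Sp_4(4)$ in $\Sp_4(16)$, type $\Or_4^\pm(16)$ in $\Omega_8^\pm(4)$, or type $N_2^+$ in $\POmega_{10}^+(q)$ with $q\leq4$. Here $|V|<3\cdot10^9$.
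\end{itemize}
Both are impossible since $|V|\geq n_0$. Lemma~\ref{LemQuasi} now completes the proof.
\end{proof}

\subsection{Classical groups}

We rule out the four cases of Lemma~\ref{LemList} in turn, assuming Hypothesis~\ref{Hyp} throughout. Let $W$ be the natural module for $L$, and write $q=p^f$ with $p$ prime. When $L_v$ is the stabilizer of a structure on $W$, we identify $V$ with the $L$-orbit of that structure. If a prime $r$ does not divide $|\Out(L)|$, then all $r$-elements of $G$ lie in $L$.

For linear groups, the next lemma is also covered by~\cite[Lemma~5.1]{GLX2019}.

\begin{lemma}\label{LemField}
Case~{\rm(a)} of Lemma~$\ref{LemList}$ does not occur.
\end{lemma}

\begin{proof}
The vertices are subfields of $\End(W)$ of order $q^b$ containing the scalars. We have $q^n\neq64$, since otherwise $|L|\leq|\PSL_6(2)|<n_0$.

Suppose that there is a primitive prime divisor $r$ for $(q,n)$. It divides $|H|$, and since $r>fn$ it does not divide $|\Out(L)|$. By Lemma~\ref{LemBasic}(b), $A\cap L$ has an element of order $r$, which lifts to an element $x$ of order $r$ in $\GL(W)$. As $r>b$, the element $x$ centralizes the two fields $u$ and $v$. But the centralizer of $x$ in $\End(W)$ is a field, and has only one subfield of order $q^b$. So $u=v$, a contradiction.

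Otherwise $n=2$ and $q$ is a Mersenne prime. Then $H$ is a dihedral $2$-group, and $|A|^2\geq|H|\geq q+1>16$. So $A$ contains the unique cyclic subgroup $P$ of order $4$ in $H$, and $P^g=P$. This contradicts Lemma~\ref{LemBasic}(d).
\end{proof}

\begin{lemma}\label{LemSum}
Case~{\rm(b)} of Lemma~$\ref{LemList}$ does not occur.
\end{lemma}

\begin{proof}
The vertices are orthogonal decompositions of $W$. Write $v=\{U,U^\perp\}$, where $d=\dim U$ is $n-2$ or $n/2$. Let $r$ be a primitive prime divisor for $(q,d)$, or let $r=7$ if $q^d=64$. Then $r$ divides $|\Sp_d(q)|$ but not $2f|\Sp_{d-2}(q)|$, and in particular not $|\Out(L)|$.

We claim that an element $y$ of order $r$ in $\Sp(U)$ fixes no vertex other than $v$. If $y$ fixes a vertex, then it preserves both summands and acts nontrivially on one of them, say $Y$. It acts faithfully on the nondegenerate subspace $[Y,y]$ of $Y\cap U$, so this subspace has dimension at least $d$. As $\dim Y\leq d$, we get $Y=U$, proving the claim.

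By Lemma~\ref{LemBasic}(b), $A$ has an element $x$ of order $r$. If $d=n-2\geq4$, then $r$ does not divide $|\Sp_2(q)|$, so $x\in\Sp(U)$, contrary to the claim. Hence $d=n/2$. By the claim, a Sylow $r$-subgroup of $A$ meets $\Sp(U)$ trivially, so
\[
|A|_r^2\leq|\Sp_d(q)|_r^2=|H|_r.
\]
Lemma~\ref{LemBasic}(b) shows that $r$ does not divide $|A\cap B|$.

On the other hand, write $x=(x_1,x_2)$ and $x^g=(y_1,y_2)$ in $\Sp(U)\times\Sp(U^\perp)$. Both elements fix two vertices, so by the claim, applied to $U$ and to $U^\perp$, all four entries have order $r$. If $q^d\neq64$, the entries have irreducible characteristic polynomials. Since $x$ and $x^g$ have the same characteristic polynomial, those of $x_1,x_2$ agree with those of $y_1,y_2$ in some order. If $q^d=64$, then $(q,d)=(2,6)$ because $|\Sp_4(8)|<n_0$, and all four polynomials equal $(t^7-1)/(t-1)$. Semisimple elements of $\Sp_d(q)$ with the same characteristic polynomial are conjugate, so in both cases $x$ and $x^g$ are conjugate in $L_v=\Sp_d(q)\wr S_2$. By Lemma~\ref{LemBasic}(c), $r$ divides $|A\cap B|$, a contradiction.
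\end{proof}

\begin{lemma}\label{LemTensor}
Case~{\rm(c)} of Lemma~$\ref{LemList}$ does not occur.
\end{lemma}

\begin{proof}
Let $W=W_1\otimes W_2$ be the decomposition preserved by $L_v$, with $\dim W_1=2$ and $\dim W_2=m$, and put $E_v=\End(W_1)\otimes1$. The centralizer of $E_v$ in $\Omega(W)$ is $1\otimes\Sp(W_2)$. This is the full preimage of a subgroup $K_v\cong\PSp_m(q)$ of $L_v$, and $\PSp_2(q)\times K_v$ has index at most $2$ in $L_v$ by~\cite[Proposition~4.4.12]{KL}. Define $E_u,K_u$ and $E_w,K_w$ by conjugating with $g^{-1}$ and $g$ respectively.

As $q>2$ and $m\geq4$, there is a primitive prime divisor $r$ for $(q,m)$. It divides neither $|\Sp_2(q)|$ nor $|\Out(L)|$, the latter being a divisor of $24f$. So $K_v$ is the subgroup generated by the $r$-elements of $H$, and the Sylow $r$-subgroups of $H$ are cyclic. In particular, $K_u\cap K_v\trianglelefteq A$, and all subgroups of order $r$ in $H$ are conjugate. By Lemma~\ref{LemBasic}(b) and~(c), $A\cap B$ has an element $x$ of order $r$, and $x\in K_u\cap K_v\cap K_w$.

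Lift $x$ to $1\otimes y$ with $y$ of order $r$. The centralizer of $1\otimes y$ in $\End(W)$ is $\End(W_1)\otimes F$, where $F$ is a field of order $q^m$, and it contains $E_u$, $E_v$ and $E_w$. Its subalgebras containing $E_v$ have the form $\End(W_1)\otimes F_0$ with $F_0$ a subfield of $F$, so they are determined by their dimensions. The subalgebras $\langle E_u,E_v\rangle$ and $\langle E_v,E_w\rangle$ are conjugate under $g$, and are therefore equal. Taking centralizers gives
\[
K_u\cap K_v=K_v\cap K_w=(K_u\cap K_v)^g.
\]
This group contains $x$, which contradicts Lemma~\ref{LemBasic}(d).
\end{proof}

The absolute irreducibility of one factor was used for $\PSL_4(q)$ in~\cite[Lemma~4.6]{LSWX}, in order to compare centralizers. Here it settles all four remaining pairs.

\begin{lemma}\label{LemIrred}
Case~{\rm(d)} of Lemma~$\ref{LemList}$ does not occur.
\end{lemma}

\begin{proof}
Since $|V|\geq n_0$, the group $S=H^{(\infty)}$ is $\Sp_4(q_1)$ or $\Omega_8^+(q_1)$, where $q_1\in\{q,q^2\}$ is even and at least $4$. By Lemmas~\ref{LemQuasi} and~\ref{LemFac}(b), $A^{(\infty)}$ and $B^{(\infty)}$ are subgroups of $S$ isomorphic to $\Sp_2(q_1^2)$ or to $\Omega_7(q_1)\cong\Sp_6(q_1)$ respectively. They are not conjugate in $S$, by Lemma~\ref{LemBasic}(d).

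The subgroups of $S$ of this isomorphism type that are not absolutely irreducible on the natural module of $S$ form a single conjugacy class. They are the field extension subgroups in $\Sp_4(q_1)$, and the stabilizers of nonsingular vectors in $\Omega_8^+(q_1)$; see~\cite[Tables~8.14 and~8.50]{BHR}. So one of $A^{(\infty)}$, $B^{(\infty)}$ is absolutely irreducible on that module. Call it $N$. It is simple and fixes two vertices. We show that it can fix only one.

\smallskip
\noindent\textbf{Case~1:} $L=\SL_4(q)$ or $\SU_4(q)$. The vertices are alternating bilinear forms on $W$, up to scalars. Being perfect and absolutely irreducible on $W$, the group $N$ fixes only one of them by Schur's Lemma.

\smallskip
\noindent\textbf{Case~2:} $L=\Sp_8(q)$. The vertices are quadratic forms with a common polarization. Two forms fixed by $N$ differ by the square of an $N$-invariant linear functional, and so are equal.

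\smallskip
\noindent\textbf{Case~3:} $L=\Omega_{16}^+(q)$. The vertices are subfields of $\End(W)$ of order $q^2$, and $N$ centralizes those it fixes. As $N$ is irreducible over the field $v$, a proper nonzero $\FF_qN$-submodule of $W$ would be faithful of dimension $8$. But a primitive prime divisor for $(q,12)$ divides $|N|=|\Sp_6(q^2)|$ and not $|\GL_8(q)|$. So $N$ is irreducible over $\FF_q$. Its centralizer in $\End(W)$ is then a field, which has only one subfield of order $q^2$.
\end{proof}

Lemmas~\ref{LemList}--\ref{LemIrred} together prove Theorem~\ref{ThmTrans}.

\section{Types AS and PA}\label{SecPA}

\begin{proposition}\label{PropPA}
Under Hypothesis~$\ref{Hyp}$, no subgroup of $G\wr S_m$ is regular on $V^m$, for any $m\geq1$.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $X\leq G$ be the transitive subgroup given by Lemma~\ref{LemRegular}. If $L\leq X$, then by Lemma~\ref{LemCyclic} the group $L$ contains a nontrivial cyclic Sylow subgroup of $X$, and so $L$ is regular on $V$. This is impossible by Theorem~\ref{ThmGX}(a). Hence $L\nleq X$, and Theorem~\ref{ThmTrans} gives $L=A_n$. Since $13!<n_0$, we have $n\geq14$ and $G\leq S_n$. We refer to $1,\dots,n$ as \emph{letters}.

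Let $k\leq5$ be as in Theorem~\ref{ThmLPS}(a). Any two $k$-sets of letters are interchanged by an element of $A_n$. So by Lemma~\ref{LemBasic}(a), the maximal subgroup $H$ does not fix a $k$-set. Thus $H$ is $k$-homogeneous, and $T=A_{n-k}\trianglelefteq X\leq S_{n-k}\times S_k$. As $n-k\geq9$, Bertrand's postulate provides a prime $r\geq7$ with $(n-k)/2<r\leq n-k$. A Sylow $r$-subgroup of $X$ has order $r$ and lies in $T$, so $T$ is semiregular on $V$. Every element of $L$ that fixes $k$ letters is conjugate to an element of $T$. Therefore
\begin{equation}\label{EqFix}
\text{each nonidentity element of $L_v$ fixes fewer than $k$ letters.}
\end{equation}

The stabilizer in $A_n$ of a partition into blocks of equal size greater than $1$ contains a $3$-cycle or a double transposition. So~\eqref{EqFix} and maximality show that the transitive group $H$ is primitive on the letters. If $k=1$, then by~\eqref{EqFix} the stabilizer of a letter in $H$ has order at most $2$, so $H$ is cyclic or dihedral of prime degree. If $k\geq2$, then $H$ is $2$-homogeneous, so it is affine, or almost simple and $2$-transitive (see~\cite[Sections~4.1 and~9.4]{DM}). This leaves two cases.

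\smallskip
\noindent\textbf{Case~1:} $H$ is affine. By maximality, $H=\AGL_d(p)\cap G$ with $n=p^d\geq14$. If $d\geq2$, then $\SL_d(p)$ is perfect and so lies in $L_v$. A transvection fixes $p^{d-1}\geq5$ letters, against~\eqref{EqFix}. If $d=1$, then $H$ has a unique subgroup $P$ of order $p$. By Lemma~\ref{LemBasic}(b) we have $P\leq A$, and then $P^g=P$, against Lemma~\ref{LemBasic}(d).

\smallskip
\noindent\textbf{Case~2:} $H$ is almost simple and $2$-transitive. Its socle lies in $\calT_1$ by Lemma~\ref{LemQuasi}. However, no member of $\calT_1$ is the socle of a $2$-transitive group of degree greater than $12$ (see~\cite[Section~7.7]{DM}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
Directed cycles are $s$-arc-transitive for all $s$, and we saw after Example~\ref{ExampleSD} that $\Gamma(T)^m$ is $2$-arc-transitive.

Conversely, let $\Gamma$ be a vertex-primitive $2$-arc-transitive Cayley digraph that is not a directed cycle, and put $G_0=\Aut(\Gamma)$. By Theorem~\ref{ThmGX}(a) and the O'Nan--Scott Theorem, $G_0$ has type AS, PA, SD or CD. In the first two types, $G_0\leq G\wr S_m$ for a group $G$ satisfying Hypothesis~\ref{Hyp}: take $G=G_0$ and $m=1$ for AS, and use Theorem~\ref{ThmGX}(c) for PA. Since $G_0$ has a regular subgroup, this contradicts Proposition~\ref{PropPA}. So $G_0$ has type SD or CD. By Theorem~\ref{ThmGX}(b), $\Gamma\cong\Gamma(T)^m$ and $\Gamma$ is not $3$-arc-transitive.

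Finally, a vertex-transitive $3$-arc-transitive digraph is $2$-arc-transitive. Hence directed cycles are the only vertex-primitive $3$-arc-transitive Cayley digraphs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{CCGLPX} J. Chen, L. Chen, M. Giudici, J.J. Li, C.E. Praeger and B. Xia, Bounding $s$ for vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups, arXiv:2111.06579.

\bibitem{CGP} L. Chen, M. Giudici and C.E. Praeger, Vertex-primitive $s$-arc-transitive digraphs of symplectic groups, \emph{J. Algebra} (2025).

\bibitem{CY} L. Chen and F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603.

\bibitem{DM} J.D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

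\bibitem{GGS} N. Gill, M. Giudici and P. Spiga, A generalization of Szep's conjecture for almost simple groups, \emph{Vietnam J. Math.} 52 (2024), 325--359.

\bibitem{GLX2017} M. Giudici, C.H. Li and B. Xia, An infinite family of vertex-primitive $2$-arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} 127 (2017), 1--13.

\bibitem{GLX2019} M. Giudici, C.H. Li and B. Xia, Vertex-primitive $s$-arc-transitive digraphs of linear groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5455--5483.

\bibitem{GX} M. Giudici and B. Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs, \emph{Ars Math. Contemp.} 14 (2018), 67--82.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number~3}, American Mathematical Society, 1998.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

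\bibitem{LSWX} J.J. Li, Y.T. Shi, Y. Wang and B. Xia, Vertex-primitive $s$-arc-transitive Cayley digraphs, arXiv:2605.01734.

\bibitem{LPS1990} M.W. Liebeck, C.E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.

\bibitem{LPS1996} M.W. Liebeck, C.E. Praeger and J. Saxl, On factorizations of almost simple groups, \emph{J. Algebra} 185 (1996), 409--419.

\bibitem{LPS2000} M.W. Liebeck, C.E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.

\bibitem{LPS2010} M.W. Liebeck, C.E. Praeger and J. Saxl, Regular subgroups of primitive permutation groups, \emph{Mem. Amer. Math. Soc.} 203 (2010), no.~952.

\bibitem{Praeger} C.E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} 10 (1989), 281--292.

\bibitem{PS2012} C.E. Praeger and C. Schneider, Embedding permutation groups into wreath products in product action, arXiv:1108.3611.

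\bibitem{PS2018} C.E. Praeger and C. Schneider, \emph{Permutation Groups and Cartesian Decompositions}, Cambridge University Press, 2018.

\bibitem{Weiss} R. Weiss, The nonexistence of $8$-transitive graphs, \emph{Combinatorica} 1 (1981), 309--311.

\bibitem{YFX} F.-G. Yin, Y.-Q. Feng and B. Xia, The smallest vertex-primitive $2$-arc-transitive digraph, \emph{J. Algebra} (2023); arXiv:2206.05908.

\bibitem{Zsigmondy} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
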